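\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Hm}{\mathbf{H}}
\newcommand{\hv}{\mathbf{h}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}

\title{The Secrecy Sum Capacity of $K$-User Multi-Antenna Gaussian
Broadcast Channels with Confidential Messages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A transmitter that serves several wireless users at once exposes the data of
each user to all of the others. This paper studies a multi-antenna Gaussian
broadcast channel with $K$ confidential messages, in which every receiver must
decode its own message and learn nothing about the remaining ones. For $K=2$
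the secrecy capacity region is known. Here the secrecy sum capacity is
determined exactly for every $K$, all numbers of antennas and every power,
provided that the users are statistically symmetric and the channel is known at
all terminals. This covers i.i.d.\ Rayleigh fading. The answer is a concave
program over input covariances. A multiple-binning scheme attains it with
strong secrecy, and a Sato-type bound supplies the converse. For channels
without any symmetry, the region of simultaneously attainable equivocations is
found in full. For fixed channels, an explicit test identifies points on the
boundary of the secrecy capacity region. Finally, a three-user, two-antenna
example is solved in closed form, and the sum capacity formula is shown to hold
on an open set of fixed channels around it.
\end{abstract}

\section{Introduction}

In a wireless downlink, the terminals best placed to overhear a message are
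often the other subscribers. A modern base station uses its antennas to serve
many of them in the same band. It is therefore natural to ask how much
throughput remains when the subscribers must be kept ignorant of each other's
data.

The information-theoretic study of such questions began with the wiretap
channel of Wyner \cite{Wyner} and its non-degraded extension by Csisz\'ar and
K\"orner \cite{CK}. Two mutually confidential messages were introduced in
\cite{LMSY}, together with the double-binning inner bound. Liu and Poor
\cite{LP} showed that this bound is tight for a multi-antenna Gaussian
transmitter and two single-antenna users. Two multi-antenna users were treated
in \cite{LLPS}, and their rate-equivocation region in \cite{LLPS2}.

Later work has gone in several directions. These include many receivers facing
one external eavesdropper \cite{EU}, single-antenna fading channels
\cite{LPS,EUfade}, two users with partial channel knowledge \cite{Lin}, linear
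precoding for many users \cite{Geraci}, and secure degrees of freedom of
$K$-user interference networks \cite{XU}. For general two-user channels only a
multi-letter formula is available \cite{Belzig}, and Marton coding, on which
double binning rests, is now known to be suboptimal in general \cite{HLL}. We
know of no published exact result for the non-degraded multi-antenna channel
with three or more mutually confidential messages.

This paper addresses that channel, which we call the $K$-user multi-antenna
Gaussian broadcast channel with confidential messages (MGBC-CM). As in
\cite{XU}, each receiver must learn nothing about the other messages taken
together. Receivers do not pool their observations.

The two-user proofs treat each message as the message of a wiretap channel.
With three users this route is blocked. One message facing two eavesdroppers is
already a compound wiretap channel \cite{LKPS}, for which no capacity formula
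is known. We count instead what is hidden from each \emph{receiver}. Suppose
that an ordinary code runs at the sum capacity $C_+$ for some input covariance.
Receiver $j$ can absorb at most its own capacity $C_j$, so it misses
$C_+-C_j$ bits per channel use. It turns out that no code with this covariance
hides more. Every message must be hidden from $K-1$ receivers, which suggests
the sum rate $\sum_j(C_+-C_j)/(K-1)$.

We have two aims. The first is to show that this count is an upper bound for
every channel. The second is to attain it. The difficulty is that the $K$
receivers miss different things, while each user must extract its secret
message from its own observation alone. We show that one choice of Gaussian
auxiliaries meets all $K$ bounds together, and that the remaining constraints
are submodular and become redundant under symmetry. The tools are borrowed:
receiver cooperation from Sato \cite{Sato}, the structure of
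sum-capacity-achieving signals from \cite{YC,VJG,VT}, the analysis of random
binning from \cite{YAG}, multiplexing over fading states from \cite{GV}, and
Shearer's inequality \cite{Shearer}. We do not determine the entire secrecy
capacity region for $K\ge3$, nor the sum capacity of every asymmetric channel.

\section{System Model and Definitions}

\subsection{Channel Model}

The transmitter has $t$ antennas. There are $K\ge2$ users, each with any number
of antennas, and $[K]=\{1,\dots,K\}$. At time $i$, user $k$ receives
\begin{align}
Y_{k,i}=\Hm_{k,i}X_i+Z_{k,i},\qquad i=1,\dots,n, \label{eq:model}
\end{align}
where $X_i\in\mathbb{C}^t$ and the noise vectors are independent and
$\mathcal{CN}(0,I)$. The tuples $(\Hm_{1,i},\dots,\Hm_{K,i})$ are i.i.d.\ in
time and independent of the noise and the messages. A \emph{fixed} channel is
the case in which they are constant. We put $G_k=\Hm_k^\dagger\Hm_k$, call
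$\G=(G_1,\dots,G_K)$ the \emph{state}, and assume that
$\E\log(1+\sum_k\tr G_k)<\infty$. Logarithms are to base 2.

Every receiver knows all the channel matrices, and we regard them as part of
each output $Y_k$. The transmitter learns them causally. The converse holds
even if it knows them in advance. The power constraint is
$\frac1n\sum_i\E\|X_i\|^2\le P$, with $P>0$.

The channel is \emph{symmetric} if there are a doubly transitive group $\Gamma$
of permutations of $[K]$ and unitary matrices $U_\pi$ such that, for each
$\pi\in\Gamma$, the tuple $(U_\pi^\dagger G_{\pi(k)}U_\pi)_{k\in[K]}$ has the
law of $\G$. This holds whenever $\Hm_1,\dots,\Hm_K$ are exchangeable, and in
particular when they are i.i.d.\ Rayleigh or Rician matrices.

\subsection{Channel Parameters for the $K$-User MGBC-CM}

For a state $\G$ and a matrix $S\succeq0$, let $A_k=S^{1/2}G_kS^{1/2}$ and
\begin{align}
C_k(\G,S)&=\log\det(I+A_k),\notag\\
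C_+(\G,S)&=\min_{B\,\succeq\,A_1,\dots,A_K}\log\det(I+B),\label{eq:Cplus}\\
c_k(\G,S)&=C_+(\G,S)-C_k(\G,S).\notag
\end{align}
Thus $C_+$ is Sato's bound: it belongs to the weakest Gaussian receiver that
dominates every user. We also use an index $0$, with $G_0=A_0=0$ and $c_0=C_+$.

\begin{lemma}\label{lem:par}
The minimizer $B$ in \eqref{eq:Cplus} is unique, and there are matrices
$\Lambda_k\succeq0$ such that
\begin{align}
\sum_{k=1}^K\Lambda_k=(I+B)^{-1},\qquad (B-A_k)\Lambda_k=0. \label{eq:kkt}
\end{align}
Both $B$ and $C_+$ are continuous in $(\G,S)$. Each of $c_0,\dots,c_K$ is
concave in $S$.
\end{lemma}
\begin{IEEEproof}
The feasible set is closed and the objective is coercive on it, so a minimizer
exists. In the variable $J=(I+B)^{-1}$, the problem is to maximize the strictly
concave function $\log\det J$ subject to $J\preceq(I+A_k)^{-1}$. This gives
uniqueness. The minimizer $B$ also minimizes the linearized objective
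$B'\mapsto\tr((I+B)^{-1}B')$ over the feasible set. That semidefinite program
is strictly feasible, and its optimality conditions are \eqref{eq:kkt}.

If $A_k'\preceq A_k+\epsilon I$ for all $k$, then $B+\epsilon I$ is feasible
for the $A'_k$, so $C_+$ rises by at most $t\log(1+\epsilon)$. Hence $C_+$ is
continuous. The minimizers are locally bounded and a limit of minimizers is a
minimizer, so $B$ is continuous as well.

For $S\succ0$, substitute $B=S^{1/2}\tilde BS^{1/2}$. Then $c_j$ is the
minimum, over $\tilde B\succeq G_1,\dots,G_K$, of
\begin{align}
\log\det\bigl(I+(\tilde B-G_j)^{1/2}(S^{-1}+G_j)^{-1}(\tilde B-G_j)^{1/2}\bigr).
\label{eq:conc}
\end{align}
The matrix $(S^{-1}+G_j)^{-1}$ is the least, in the semidefinite order, of the
matrices $(I-L\Hm_j)S(I-L\Hm_j)^\dagger+LL^\dagger$, which are affine in $S$.
So it is matrix concave, and \eqref{eq:conc} is concave in $S$. A minimum of
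concave functions is concave, and continuity covers singular $S$.
\end{IEEEproof}

For $T\subseteq[K]$ and $0\le j\le K$, we write
$\Lambda_T=\sum_{k\in T}\Lambda_k$ and
\begin{align}
\Delta_j&=(I+B)(I+A_j)^{-1}(B-A_j)\notag\\
&=(I+B)\bigl[(I+A_j)^{-1}-(I+B)^{-1}\bigr](I+B).\label{eq:Delta}
\end{align}
The second form shows that $\Delta_j\succeq0$.

\subsection{Definitions}

A code of length $n$ has independent uniform messages $W_k\in\Wc_k$ of rates
$R_k=\frac1n\log|\Wc_k|$, a stochastic encoder that meets the power constraint,
and a decoder for $W_k$ at user $k$. We write $W=(W_1,\dots,W_K)$,
$W_{-j}=(W_k)_{k\ne j}$ and $R(T)=\sum_{k\in T}R_k$.

A rate vector is \emph{achievable} if there are codes with at least these rates
whose error probabilities tend to zero and for which
\begin{align}
\tfrac1n I(W_{-j};Y_j^n)\to0\qquad\text{for every } j\in[K]. \label{eq:sec}
\end{align}
The \emph{secrecy capacity region} is the closure of the set of achievable
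vectors. The \emph{secrecy sum capacity} $C_s$ is the largest value of $R([K])$
in this region. Our codes satisfy the stronger condition
$I(W_{-j};W_j,Y_j^n)\to0$, which we call \emph{strong secrecy}.

When \eqref{eq:sec} is not imposed, a tuple $(R,e_1,\dots,e_K)$ is
\emph{attainable} if there are codes with vanishing error probabilities, sum
rate at least $R$, and equivocations
$\liminf\frac1nH(W_{-j}|Y_j^n)\ge e_j$ for all $j$.

A \emph{policy} is a measurable map $\G\mapsto S(\G)\succeq0$ with
$\E\tr S(\G)\le P$. Given a policy, $\E c_j$ stands for $\E c_j(\G,S(\G))$, and
likewise for $\E C_j$ and $\E C_+$. These are bounded uniformly over policies,
because $C_+\le t\log(1+\tr S)+t\log(1+\sum_k\tr G_k)$.

\section{Main Result}

\begin{theorem}\label{thm:sum}
The secrecy sum capacity of a symmetric $K$-user MGBC-CM is
\begin{align}
C_s=\sup_{\text{policies}}\ \frac{1}{K-1}\sum_{j=1}^K
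\E\log\frac{\det(I+B)}{\det(I+A_j)}. \label{eq:main}
\end{align}
It is approached with equal rates and strong secrecy. For every channel,
symmetric or not, the right side is an upper bound on $C_s$.
\end{theorem}
\begin{IEEEproof}
The direct part is proved in Sec.~\ref{sec:in} and the converse in
Sec.~\ref{sec:out}. The same holds for the two theorems below.
\end{IEEEproof}

By Lemma~\ref{lem:par}, \eqref{eq:main} is a concave maximization. The next
result requires no symmetry.

\begin{theorem}\label{thm:eq}
For every $K$-user MGBC-CM, the closure of the set of attainable tuples is the
closure of the union, over all policies, of the sets
\begin{align*}
0\le R\le\E C_+,\qquad 0\le e_j\le \E c_j\quad (j\in[K]).
\end{align*}
\end{theorem}

In particular, $C_{\rm BC}=\sup\E C_+$ is the sum capacity without secrecy, in
agreement with \cite{YC,VJG,VT}. Let $C_{\rm SU}=\sup\E C_1$ be the capacity of
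one user served alone.

\begin{corollary}\label{cor:price}
For a symmetric channel,
\begin{align*}
\frac{K}{K-1}\,(C_{\rm BC}-C_{\rm SU})\le C_s\le C_{\rm BC}.
\end{align*}
\end{corollary}
\begin{IEEEproof}
Use in \eqref{eq:main} a policy that is nearly optimal for $C_{\rm BC}$, and
note that $\E C_j\le C_{\rm SU}$ for each $j$.
\end{IEEEproof}

So keeping all $K$ messages confidential costs at most the capacity of a single
user. Under i.i.d.\ Rayleigh fading with $t$ and $P$ fixed, this cost stays
bounded while $C_{\rm BC}$ grows like $t\log\log K$ \cite{SH}. Secrecy
therefore preserves the multiuser diversity gain.

For fixed channels, symmetry can be replaced by a finite test.

\begin{theorem}\label{thm:fixed}
Let the channel be fixed, let $\tr S\le P$, and let the $\Lambda_k$ satisfy
\eqref{eq:kkt}. Every rate vector with positive entries such that
\begin{align}
R(T)\le\log\det(I+\Lambda_T\Delta_j)\quad
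\text{for all } j\in[K],\ T\not\ni j \label{eq:poly}
\end{align}
is achievable with strong secrecy, up to closure. Suppose in addition that $S$
maximizes $\sum_j\theta_jc_j$ subject to $\tr S\le P$, where $\theta_j\ge0$,
and put
\begin{align*}
r_k=\frac{1}{K-1}\sum_{j=1}^Kc_j-c_k .
\end{align*}
If $r$ has positive entries and satisfies \eqref{eq:poly} for $|T|\le K-2$,
then $r$ maximizes $\sum_j\theta_jR([K]\setminus j)$ over the secrecy capacity
region. If the $\theta_j$ are also equal and positive, then \eqref{eq:main}
holds.
\end{theorem}

{\it Example:} (Two users) For $K=2$ the test only asks that $c_1$ and $c_2$ be
positive, and \eqref{eq:poly} is the rectangle $R_1\le c_2$, $R_2\le c_1$. Let
$\phi_1,\dots,\phi_t$ be the generalized eigenvalues of $(I+A_1,I+A_2)$.
Simultaneous diagonalization and Hadamard's inequality give
$c_2=\sum_i\log\max(1,\phi_i)$ and $c_1=\sum_i\log\max(1,1/\phi_i)$. This is
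the rectangle of \cite{LLPS}, which contains the result of \cite{LP}.

\begin{remark}
Some hypothesis is needed for \eqref{eq:main}. If $t=1$, $G_1=G_2=1$ and
$G_3=0$, then $C_s=0$, while the formula gives $\frac12\log(1+P)$.
\end{remark}

\section{Achievability: Multiple-Binning Scheme}\label{sec:in}

\subsection{Multiple-Binning Inner Bound}

Consider any memoryless broadcast channel with a vector input $X$ and outputs
$Y_1,\dots,Y_K$. Let $V=(V_1,\dots,V_K)$ and $X$ be zero-mean and jointly
Gaussian, with $\Cov(V)\succ0$ and $I(X;Y_k)<\infty$ for all $k$. For
$T\subseteq[K]$ and $j\notin T$, define
\begin{align*}
m(T)&=h(V_T)-\sum_{k\in T}h(V_k|Y_k),\\
g_j(T)&=h(V_T|V_j,Y_j)-\sum_{k\in T}h(V_k|Y_k).
\end{align*}
These set functions are submodular and vanish on the empty set. By the chain
rule,
\begin{align}
g_j([K]\setminus j)=m([K])-I(V;Y_j). \label{eq:top}
\end{align}
The following lemma extends Marton's bound \cite{Marton} and double binning
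\cite{LMSY} to $K$ users. Its proof uses the method of \cite{YAG}.

\begin{lemma}\label{lem:bin}
Let $R_1,\dots,R_K>0$ and $\delta>0$.

(a) If $R(T)<m(T)$ for all nonempty $T$, there are codes of these rates with
vanishing error probabilities whose codewords all satisfy
$\frac1n\sum_ix_ix_i^\dagger\preceq\Cov(X)+\delta I$.

(b) If $R(T)<g_j(T)$ for all $j$ and all nonempty $T\not\ni j$, there are such
codes that also have strong secrecy.
\end{lemma}
\begin{IEEEproof}
The hypothesis of (b) implies that of (a), since $g_j\le m$ and
$g_1([K]\setminus1)+g_2(\{1\})\le m([K])$. We prove both parts together.

\emph{Quantization.} We can write $g_j(T)$ as
\begin{align*}
\sum_{k\in T}I(V_k;Y_k)
-D\Bigl(P_{V_TV_jY_j}\Big\|\prod_{k\in T}P_{V_k}\times P_{V_jY_j}\Bigr),
\end{align*}
and $m(T)$ in the same way with $(V_j,Y_j)$ omitted. Quantizing each $V_k$ does
not increase the divergence, and it changes $I(V_k;Y_k)$ arbitrarily little if
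the quantizer is fine. So we may assume that the $V_k$ take finitely many
values, with $H$ in place of $h$. The law of $X$ is unchanged.

\emph{Binning.} Let $(V^n,X^n,Y_1^n,\dots,Y_K^n)$ be i.i.d., and call this law
$Q$. Put $\tilde R_k=H(V_k|Y_k)+2\eta$ for a small $\eta>0$. Assign to every
sequence $v_k^n$, independently and uniformly, a label $b_k(v_k^n)$ that
consists of a message of rate $R_k$ and an index of rate $\tilde R_k$. Write
$(W_k,F_k)=b_k(V_k^n)$, and let $N_k$ be the number of labels of user $k$.

For any side information $O$, the variable $\iota=-\log P(V_T|O)$ is
nonnegative and $\E2^{\iota}$ is at most the alphabet size of $V_T$. Hence its
empirical mean obeys Chernoff bounds on both sides. Below, ``small'' means
exponentially small in $n$.

Given $F_k$ and $Y_k^n$, user $k$ looks for the unique $v_k^n$ with index $F_k$
and $P(v_k^n|Y_k^n)\ge2^{-n(H(V_k|Y_k)+\eta)}$. At most
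$2^{n(H(V_k|Y_k)+\eta)}$ sequences pass this threshold. So the error
probability, averaged over the labels, is small.

\emph{Uniformity.} Let $(\Nc,O)$ be $([K],\text{constant})$ or, in case (b),
also $([K]\setminus j,(V_j,Y_j))$. Put $N_T=\prod_{k\in T}N_k$. For small
$\eta$, the hypotheses give $N_T\le2^{n(H(V_T|O)-2\eta)}$ for all nonempty
$T\subseteq\Nc$ and all large $n$. Fix $o^n$. Let $p$ be the conditional law of
$V_\Nc^n$, restricted to those sequences for which
\begin{align*}
P(v_T^n|o^n)\le2^{-n(H(V_T|O)-\eta)}
\end{align*}
for every nonempty $T\subseteq\Nc$. The discarded mass is small on average over
$o^n$.

Let $p_a$ be the $p$-mass of the sequences whose tuple of labels is $a$. Its
mean over the labelling does not depend on $a$. Two sequences that agree in
exactly the components in $T$ both receive the tuple $a$ with probability
$N_T/N_\Nc^2$, and for $T=\emptyset$ the two events are independent. Hence
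\begin{align*}
\operatorname{Var}p_a\le\sum_{T\ne\emptyset}\frac{N_T}{N_\Nc^2}\,
2^{-n(H(V_T|O)-\eta)}\le\frac{2^K2^{-n\eta}}{N_\Nc^2}.
\end{align*}
Summing the standard deviations over $a$ shows that, on average over the
labelling, $(W_k,F_k)_{k\in\Nc}$ is within small total variation of being
uniform and independent of $O^n$. Fix one labelling for which all these
distances and error probabilities are small.

Under $Q$, the pair $(W,F)$ is now nearly uniform. In case (b), $(W_j,F_j)$ is
a function of $V_j^n$, so $W_{-j}$ is also nearly uniform and independent of
$(W_j,F,Y_j^n)$.

\emph{The code.} Draw $(W,F)$ exactly uniformly, and draw $X^n$ from its
conditional law under $Q$. Send zero instead if that law is undefined or if
$X^n$ violates the covariance condition. The violation has small probability
under $Q$. So the resulting law of $(W,F,Y_1^n,\dots,Y_K^n)$ is within small
total variation of $Q$. By averaging, there is a value $F=f$ for which all
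error probabilities and all the distances from independence are small. Fixing
it gives the code. If $\tau$ is the distance for user $j$, continuity of
entropy gives
\begin{align*}
I(W_{-j};W_j,Y_j^n)\le\tau\sum_k\log|\Wc_k|+h_2(\tau)\to0,
\end{align*}
where $h_2$ is the binary entropy function.
\end{IEEEproof}

\subsection{Gaussian Auxiliaries for the MGBC-CM}

By \eqref{eq:top}, the constraints with $T=[K]\setminus j$ depend on the
auxiliaries only through $m([K])$ and $I(V;Y_j)$. Auxiliaries that attain the
ordinary sum capacity therefore serve all $K$ of them at once. The next lemma
builds such auxiliaries directly from \eqref{eq:kkt}.

\begin{lemma}\label{lem:aux}
Fix $\G$ and $S$. Let $\Phi=[\Lambda_1^{1/2},\dots,\Lambda_K^{1/2}]$, and let
\begin{align*}
V\sim\mathcal{CN}(0,\,I+\Phi^\dagger\Delta_0\Phi),\qquad X=S^{1/2}\Phi V,
\end{align*}
with each $V_k\in\mathbb{C}^t$. Then $\Cov(X)=S$ and
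\begin{align*}
m(T)&=\log\det(I+\Lambda_T\Delta_0),& m([K])&=C_+,\\
g_j(T)&=\log\det(I+\Lambda_T\Delta_j),& g_j([K]\setminus j)&=c_j.
\end{align*}
\end{lemma}
\begin{IEEEproof}
Put $J=(I+B)^{-1}=\Phi\Phi^\dagger$. Since $\Delta_0=(I+B)B$, we have
$\Cov(\Phi V)=J+J\Delta_0J=I$. Thus $\Cov(X)=S$ and $I(V;Y_j)=C_j$.

Next, $I-(B-A_j)J=(I+A_j)J$, so \eqref{eq:Delta} gives
$(I-(B-A_j)J)\Delta_j=B-A_j$. Multiplying out shows that
\begin{align}
\bigl(I-\Phi^\dagger(B-A_j)\Phi\bigr)^{-1}=I+\Phi^\dagger\Delta_j\Phi
\label{eq:inv}
\end{align}
for $0\le j\le K$. With $j=0$, this says that $V$ has inverse covariance
$I-\Phi^\dagger B\Phi$. Observing $Y_j$ adds $\Phi^\dagger A_j\Phi$ to the
inverse covariance. Therefore \eqref{eq:inv} is $\Cov(V|Y_j)$.

By \eqref{eq:kkt} and \eqref{eq:Delta}, $\Delta_j\Lambda_j^{1/2}=0$. So, given
$Y_j$, the vector $V_j$ has covariance $I$ and is independent of the other
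$V_k$. The formulas for $m(T)$ and $g_j(T)$ follow by taking determinants of
principal blocks of \eqref{eq:inv}. Finally,
$m([K])=\log\det(I+J\Delta_0)=C_+$, and \eqref{eq:top} gives the last claim.
\end{IEEEproof}

Lemmas~\ref{lem:bin} and~\ref{lem:aux}, applied to slightly smaller rates and
slightly lower power, prove the first assertion of Theorem~\ref{thm:fixed}.
Since $r([K]\setminus j)=c_j$, the vector $r$ satisfies \eqref{eq:poly} with
equality when $|T|=K-1$. Under the stated test it therefore lies in the secrecy
capacity region.

\subsection{Coding Across Fading States}

A \emph{plan} is a partition of the states into finitely many cells $\Omega_q$,
with probabilities $\alpha_q$, together with a Gaussian pair $(V,X)$ for each
cell. The covariances $S_q$ of $X$ must satisfy $\sum_q\alpha_q\tr S_q\le P$.
For a plan, $m$ and $g_j$ denote the averages of the set functions over the
state, and $\bar C_j$ denotes the average of $I(X;Y_j)$.

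\begin{lemma}\label{lem:plan}
Take finitely many plans, and let $m$, $g_j$ and $\bar C_j$ be the arithmetic
means of their values. Then both parts of Lemma~\ref{lem:bin} hold for the
fading channel, with the power constraint in place of the covariance condition.
Part (a) may be applied to any subset of the users, and its codes satisfy
$\frac1nI(W;Y_j^n)\le\bar C_j+\delta$ for all $j\in[K]$.
\end{lemma}
\begin{IEEEproof}
Give each plan an equal share of the time. Let $q$ now range over the cells of
all the plans, with each $\alpha_q$ divided by the number of plans. Form a
\emph{frame} that has $\lfloor M\alpha_q\rfloor$ slots of type $q$. In such a
slot the channel is drawn conditionally on $\Omega_q$. Frames form a memoryless
channel, to which we apply Lemma~\ref{lem:bin} with independent auxiliaries in
the slots. Its set functions, divided by $M$, tend to $m$ and $g_j$ as
$M\to\infty$. The covariance condition, the maximum-entropy theorem and the
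concavity of $\log\det$ bound the information reaching user $j$ by
$M(\bar C_j+\delta)$ per frame, if the slack in that condition is small enough.

To send $n$ frames, use the actual channel $(1+\epsilon)nM$ times. When the
state falls in cell $q$ of the current plan, send the next unsent symbol of
type $q$, or zero if none remains. This rule is causal. With probability
tending to one, all symbols are sent. The view of each user can be simulated
from its view of the frames and independent randomness, so it reveals no more
about the messages. Take $M$ large and $\epsilon$ small, and then make the
covariance slack small enough for the factor $1+\epsilon$ to absorb the extra
power.
\end{IEEEproof}

\begin{lemma}\label{lem:approx}
For every policy and every $\delta>0$, there are a plan and a nondecreasing
submodular function $m^\circ$ with $m^\circ(\emptyset)=0$ such that, for all
$T$ and $j$,
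\begin{gather*}
|m(T)-m^\circ(T)|\le\delta,\qquad m^\circ([K])\ge\E C_+-\delta,\\
\bar C_j\le\E C_j+\delta .
\end{gather*}
\end{lemma}
\begin{IEEEproof}
Choose $L$ so that the event $\{\|\G\|\le L,\ \|S(\G)\|\le L\}$ carries all but
$\delta/2$ of $\E C_+$. Outside this event take $X=0$. Divide the set of pairs
$(\G,S)$ within these bounds into finitely many convex pieces of diameter at
most $\eta$, and let the $\Omega_q$ be their preimages under
$\G\mapsto(\G,S(\G))$. Let $(\G_q,S_q)$ be the conditional mean of
$(\G,S(\G))$ on $\Omega_q$. On $\Omega_q$ use the auxiliaries of
Lemma~\ref{lem:aux} for $(\G_q,S_q)$. The power constraint is met.

Let $m^\circ$ be the $\alpha_q$-weighted sum of the functions
$\log\det(I+\Lambda_T\Delta_0)$ computed at $(\G_q,S_q)$. It is nondecreasing
and submodular. The matrices $S_q$, $\Phi$ and $\Cov(V)$ are bounded in terms
of $L$, and $\Cov(V)\succeq I$. Hence $h(V_k|Y_k)$ is continuous in the state,
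uniformly in $q$. The functions $C_+$ and $C_j$ are also uniformly continuous
on the bounded set. All three claims follow when $\eta$ is small.
\end{IEEEproof}

\emph{Direct part of Theorem~\ref{thm:sum}.} Fix a policy and take the plan of
Lemma~\ref{lem:approx}. By \eqref{eq:top},
\begin{align}
g_i([K]\setminus i)=m([K])-\bar C_i\ge\E c_i-3\delta . \label{eq:gi}
\end{align}
For $\pi\in\Gamma$, define a new plan as follows. Run the original plan on the
state $(U_\pi^\dagger G_{\pi(k)}U_\pi)_k$, transmit $U_\pi X$, and assign $V_k$
to user $\pi(k)$. By symmetry, its set functions are
$g_{\pi^{-1}(j)}(\pi^{-1}(T))$. The mean over these $|\Gamma|$ plans is
therefore
\begin{align*}
\bar g_j(T)=\E\, g_{\sigma(j)}(\sigma(T)),\qquad
\sigma \text{ uniform on }\Gamma .
\end{align*}
Let $d_{il}$ be the increase in $g_i$ when $l$ is added to
$\{1,\dots,l-1\}\setminus i$. Submodularity gives
$g_i(T')\ge\sum_{l\in T'}d_{il}$ for all $T'\not\ni i$, with equality for
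$T'=[K]\setminus i$. By double transitivity, $(\sigma(j),\sigma(k))$ is uniform
over the ordered pairs of distinct users whenever $k\ne j$. Hence
\begin{align*}
\bar g_j(T)\ge\sum_{k\in T}\E\, d_{\sigma(j)\sigma(k)}
=\frac{|T|}{K(K-1)}\sum_{i=1}^Kg_i([K]\setminus i).
\end{align*}
By Lemma~\ref{lem:plan} and \eqref{eq:gi}, every common positive rate below
$\sum_i(\E c_i-3\delta)/(K(K-1))$ is achievable with strong secrecy. Multiply
by $K$ and let $\delta\to0$. \hfill\IEEEQED

\emph{Direct part of Theorem~\ref{thm:eq}.} Take the same plan and put
$\rho_k=m^\circ([k])-m^\circ([k-1])\ge0$. By submodularity,
$\rho(T)\le m^\circ(T)$ for all $T$. Give rate $\rho_k-2\delta$ to each user
for which this number is positive, and no message to the others. The hypothesis
of part (a) holds for these users, and the sum rate is at least
$\E C_+-(2K+1)\delta$. For every $j$,
\begin{align*}
H(W_{-j}|Y_j^n)\ge H(W)-I(W;Y_j^n)-H(W_j|Y_j^n).
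\end{align*}
By Lemma~\ref{lem:plan} and Fano's inequality, the right side is at least
$n(\E c_j-(2K+3)\delta)-o(n)$. Let $\delta\to0$. \hfill\IEEEQED

\section{Converse: Sato-Type Outer Bound}\label{sec:out}

\subsection{A Common Bound on the Equivocations}

Let $Y_0$ consist of the channel matrices alone. The point of the next lemma is
that a single policy works for all $j$.

\begin{lemma}\label{lem:out}
For every code of length $n$ with error probabilities at most $\epsilon$, there
is a policy such that, for $0\le j\le K$,
\begin{align*}
H(W|Y_j^n)\le n\,\E c_j+K+\epsilon nR([K]).
\end{align*}
\end{lemma}
\begin{IEEEproof}
Condition on the whole sequence of channel matrices, and let $S_i$ be the
conditional mean of $X_iX_i^\dagger$. Then $X_i=S_i^{1/2}X_i'$ almost surely,
where $X_i'$ has conditional second moment at most $I$. Let $A_{k,i}$ and $B_i$
be the matrices of \eqref{eq:Cplus} for $(\G_i,S_i)$. Fix $j$, and define
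\begin{align*}
\tilde Y_i=(B_i-A_{j,i})^{1/2}X_i'+\tilde Z_i
\end{align*}
with fresh $\mathcal{CN}(0,I)$ noise $\tilde Z_i$.

The pair $(Y_{j,i},\tilde Y_i)$ equals $L_iX_i'$ plus white noise, where
$L_i^\dagger L_i=B_i$. Since $B_i\succeq A_{k,i}$, there is a contraction $M$
with $ML_i=\Hm_{k,i}S_i^{1/2}$. Applying $M$ to the pair and adding
$\mathcal{CN}(0,I-MM^\dagger)$ noise reproduces the channel of user $k$. So
every message can be decoded from $(Y_j^n,\tilde Y^n)$ with error probability
at most $\epsilon$. Fano's inequality gives
\begin{align*}
H(W|Y_j^n)\le I(X^n;\tilde Y^n|Y_j^n)+K+\epsilon nR([K]).
\end{align*}

For the given channel matrices, the mutual information is at most
$\sum_i[h(\tilde Y_i|Y_{j,i})-h(\tilde Z_i)]$. The linear estimate
$(I+A_{j,i})^{-1}S_i^{1/2}\Hm_{j,i}^\dagger Y_{j,i}$ of $X_i'$, read as zero
when $j=0$, has an error with second moment at most $(I+A_{j,i})^{-1}$. By the
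maximum-entropy theorem, the $i$th term is at most
\begin{align*}
\log\det\bigl(I+(B_i-A_{j,i})(I+A_{j,i})^{-1}\bigr)=c_j(\G_i,S_i).
\end{align*}
Now average over the channel matrices, and define
$S(g)=\frac1n\sum_i\E[S_i\,|\,\G_i=g]$. This is a policy, and it does not
depend on $j$. By Lemma~\ref{lem:par} and Jensen's inequality,
$\sum_i\E c_j(\G_i,S_i)\le n\,\E c_j(\G,S(\G))$.
\end{IEEEproof}

\subsection{Outer Bound for the $K$-User MGBC-CM}

Consider codes whose error probabilities vanish. With $j=0$,
Lemma~\ref{lem:out} reads $(1-\epsilon)R([K])\le\E C_++K/n$. So the rates are
bounded, and the last two terms in the lemma are $o(n)$. Since
$H(W_{-j}|Y_j^n)\le H(W|Y_j^n)$, the converse of Theorem~\ref{thm:eq} follows.

If the codes also satisfy \eqref{eq:sec}, then
$nR([K]\setminus j)\le H(W_{-j}|Y_j^n)+o(n)$. Hence, for the policy that the
lemma attaches to each code,
\begin{align*}
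R([K]\setminus j)\le\E c_j+o(1),\qquad j\in[K].
\end{align*}
It follows that every point of the secrecy capacity region obeys
\begin{align}
\sum_j\theta_jR([K]\setminus j)\le\sup_{\text{policies}}\sum_j\theta_j\,\E c_j
\label{eq:wsum}
\end{align}
for all $\theta_j\ge0$. With every $\theta_j=1$, the left side is
$(K-1)R([K])$, which proves the converse of Theorem~\ref{thm:sum}. The vector
$r$ of Theorem~\ref{thm:fixed} meets \eqref{eq:wsum} with equality, which
completes the proof of that theorem. \hfill\IEEEQED

\section{Numerical Examples}

Consider $K=t+1$ single-antenna users, with $t\ge2$ and $G_k=\hv_k\hv_k^\dagger$.
Let the $\hv_k$ be the unit vectors of a regular simplex, so that
$\sum_kG_k=(K/t)I$. Every permutation of the users is induced by an orthogonal
map, so this fixed channel is symmetric. No beam can reach one user and avoid
all the others.

Put $p=P/t$. Since $B=S$ is feasible in \eqref{eq:Cplus},
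\begin{align*}
\sum_jc_j\le f(S):=K\log\det(I+S)-\sum_j\log(1+\hv_j^\dagger S\hv_j).
\end{align*}
The function $f$ is concave, by \eqref{eq:conc} with $\tilde B=I$. At $S=pI$
its gradient is a positive multiple of $I$. Its second derivative there, in a
Hermitian direction $\Xi\ne0$, is a positive multiple of
\begin{align*}
\sum_j(\hv_j^\dagger\Xi\hv_j)^2-K\tr\Xi^2\le(K/t-K)\tr\Xi^2<0 .
\end{align*}
So $pI$ is the unique maximizer of $f$ subject to $\tr S\le P$.

At $S=pI$, every feasible $B$ has $\hv_k^\dagger(I+B)^{-1}\hv_k\le1/(1+p)$.
Summing over $k$ gives $\tr(I+B)^{-1}\le t/(1+p)$, and hence
$\det(I+B)\ge(1+p)^t$. So $B=pI$ is the minimizer, and $\sum_jc_j=f(pI)$.
Theorem~\ref{thm:sum} now yields
\begin{align*}
C_s=\frac{t^2-1}{t}\,\log\Bigl(1+\frac Pt\Bigr).
\end{align*}

Table~\ref{tab} evaluates this for three users and two antennas. Time-sharing
among single-user wiretap codes cannot exceed the secrecy capacity against one
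eavesdropper. By \cite[Corollary~1]{LP}, that capacity is $\log\lambda$, where
$\lambda$ is the larger root of $(1+P)(\lambda-1)^2=\frac34P^2\lambda$. At high
power, serving the three users together is better by a factor of at least
$3/2$.

\begin{table}[ht]
\centering
\caption{Sum rates in bits for three users and two antennas}\label{tab}
\begin{tabular}{r|ccc}
$P$ & Time-sharing (upper bound) & $C_s$ & No secrecy\\\hline
1   & 0.870 & 0.877 & 1.170\\
10  & 3.122 & 3.877 & 5.170\\
100 & 6.253 & 8.509 & 11.345
\end{tabular}
\end{table}

Exact symmetry is not needed in this example.

\begin{corollary}
Let $K=3$, $t=2$ and $P>0$. Formula \eqref{eq:main} holds for every fixed
channel $(\hv_1,\hv_2,\hv_3)$ in some open neighborhood of the simplex channel.
\end{corollary}
\begin{IEEEproof}
At the simplex channel the optimal $S$ is unique. By \eqref{eq:kkt},
$\Lambda_k$ is a multiple of $G_k$. The three $G_k$ are linearly independent,
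so $\Lambda_k=\frac{2}{3(1+p)}G_k$ is also unique. Moreover,
$\Delta_j=p(1+p)(I-G_j)$. For $k\ne j$ we get
\begin{align*}
0<r_k=\tfrac12\log(1+p)<\log\bigl(1+\tfrac p2\bigr)
=\log\det(I+\Lambda_k\Delta_j).
\end{align*}
Thus the test of Theorem~\ref{thm:fixed} is passed strictly. As a channel tends
to the simplex channel, its optimal covariances and its multipliers stay
bounded. By Lemma~\ref{lem:par} and uniqueness, they converge to the values
above. So the strict inequalities persist nearby.
\end{IEEEproof}

\begin{thebibliography}{99}

\bibitem{Wyner} A.~D. Wyner, ``The wire-tap channel,'' \emph{Bell Syst. Tech.
J.}, vol.~54, 1975.

\bibitem{CK} I.~Csisz\'ar and J.~K\"orner, ``Broadcast channels with
confidential messages,'' \emph{IEEE Trans. Inf. Theory}, vol.~24, 1978.

\bibitem{LMSY} R.~Liu, I.~Mari\'c, P.~Spasojevi\'c, and R.~D. Yates, ``Discrete
memoryless interference and broadcast channels with confidential messages:
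Secrecy rate regions,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, 2008.

\bibitem{LP} R.~Liu and H.~V. Poor, ``Multi-antenna Gaussian broadcast channels
with confidential messages,'' arXiv:0804.4195, 2008. Full proofs in
arXiv:0709.4671.

\bibitem{LLPS} R.~Liu, T.~Liu, H.~V. Poor, and S.~Shamai, ``Multiple-input
multiple-output Gaussian broadcast channels with confidential messages,''
\emph{IEEE Trans. Inf. Theory}, vol.~56, 2010.

\bibitem{LLPS2} R.~Liu, T.~Liu, H.~V. Poor, and S.~Shamai, ``New results on
multiple-input multiple-output broadcast channels with confidential messages,''
\emph{IEEE Trans. Inf. Theory}, vol.~59, 2013.

\bibitem{EU} E.~Ekrem and S.~Ulukus, ``The secrecy capacity region of the
Gaussian MIMO multi-receiver wiretap channel,'' \emph{IEEE Trans. Inf. Theory},
vol.~57, 2011.

\bibitem{LPS} Y.~Liang, H.~V. Poor, and S.~Shamai, ``Secure communication over
fading channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, 2008.

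\bibitem{EUfade} E.~Ekrem and S.~Ulukus, ``Ergodic secrecy capacity region of
the fading broadcast channel,'' in \emph{Proc. IEEE ICC}, 2009.

\bibitem{Lin} P.-H. Lin, C.-L. Su, and H.-J. Su, ``On the fast fading
multiple-antenna Gaussian broadcast channel with confidential messages and
partial CSIT,'' arXiv:1307.2430, 2013.

\bibitem{Geraci} G.~Geraci, M.~Egan, J.~Yuan, A.~Razi, and I.~B. Collings,
``Secrecy sum-rates for multi-user MIMO regularized channel inversion
precoding,'' \emph{IEEE Trans. Commun.}, vol.~60, 2012.

\bibitem{XU} J.~Xie and S.~Ulukus, ``Secure degrees of freedom of $K$-user
Gaussian interference channels: A unified view,'' \emph{IEEE Trans. Inf.
Theory}, vol.~61, 2015.

\bibitem{Belzig} P.~Belzig, S.~Ghosal, F.~Salek, and G.~Smith, ``Quantum
broadcast channels with mutually confidential messages,'' arXiv:2609.26750,
2026.

\bibitem{HLL} M.~Huang, Y.~Liu, and Y.~Liu, ``Sub-optimality of Marton's inner
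bound for the two-receiver broadcast channel,'' arXiv:2608.19869, 2026.

\bibitem{LKPS} Y.~Liang, G.~Kramer, H.~V. Poor, and S.~Shamai, ``Compound
wiretap channels,'' \emph{EURASIP J. Wireless Commun. Netw.}, 2009.

\bibitem{Sato} H.~Sato, ``An outer bound to the capacity region of broadcast
channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~24, 1978.

\bibitem{YC} W.~Yu and J.~M. Cioffi, ``Sum capacity of Gaussian vector
broadcast channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~50, 2004.

\bibitem{VJG} S.~Vishwanath, N.~Jindal, and A.~Goldsmith, ``Duality, achievable
rates, and sum-rate capacity of Gaussian MIMO broadcast channels,'' \emph{IEEE
Trans. Inf. Theory}, vol.~49, 2003.

\bibitem{VT} P.~Viswanath and D.~N.~C. Tse, ``Sum capacity of the vector
Gaussian broadcast channel and uplink-downlink duality,'' \emph{IEEE Trans.
Inf. Theory}, vol.~49, 2003.

\bibitem{YAG} M.~H. Yassaee, M.~R. Aref, and A.~Gohari, ``Achievability proof
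via output statistics of random binning,'' \emph{IEEE Trans. Inf. Theory},
vol.~60, 2014.

\bibitem{GV} A.~J. Goldsmith and P.~P. Varaiya, ``Capacity of fading channels
with channel side information,'' \emph{IEEE Trans. Inf. Theory}, vol.~43, 1997.

\bibitem{Shearer} F.~R.~K. Chung, R.~L. Graham, P.~Frankl, and J.~B. Shearer,
``Some intersection theorems for ordered sets and graphs,'' \emph{J. Combin.
Theory Ser. A}, vol.~43, 1986.

\bibitem{SH} M.~Sharif and B.~Hassibi, ``A comparison of time-sharing, DPC, and
beamforming for MIMO broadcast channels with many users,'' \emph{IEEE Trans.
Commun.}, vol.~55, 2007.

\bibitem{Marton} K.~Marton, ``A coding theorem for the discrete memoryless
broadcast channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~25, 1979.

\end{thebibliography}

\end{document}
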